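# Uniqueness of Flavor Probabilities in Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flavor probabilities for $N$ mixed neutrinos are studied without assuming a particular flavor current. We require only that each flavor density be the non-negative time component of a four-vector. Mixing of different masses is shown to make such currents rigid, and all those that agree with the standard treatment at high energy are determined. None reproduces the standard probabilities exactly at even one finite nonzero momentum. The left-handed flavor wave functions, which reproduce them after renormalization, are the only prescription that admits pure flavor states at two momenta and loses no probability at high energy. The least possible flavor error is of order $m^2/p^2$, and its sharp coefficient is obtained.

## 1. Introduction

The standard theory of neutrino oscillations is quantum mechanical [1]. Sassaroli [2] derived its formula from two coupled Dirac fields, by forming flavor wave functions from the quantized fields and squaring their left-handed parts. Other field theoretical treatments find corrections. These arise with flavor charges and currents on a flavor Fock space [3,4], and with Dirac wave packets [5]. On the ordinary Fock space, Nishi [6] found a small initial flavor violation and a loss of probability to right-handed components. The role of chirality is still under discussion [7,8]. There are also known objections to flavor creation operators [9,10], which can be avoided by computing a specific production and detection process [11].

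The results of Refs. [2–6] all start from a chosen flavor density. The proper relativistic choice has been noted as an open issue [12,13]. To our knowledge, it has not been decided whether the chirality projection of Ref. [2] is necessary, or whether a better density would remove the corrections. We answer both questions for all covariant, non-negative densities.

We work with the one-neutrino states of the Lagrangian

$$
{\cal L}=\sum_\alpha\bar\psi_\alpha\, i\gamma\cdot\partial\,\psi_\alpha-\sum_{\alpha,\beta}\bar\psi_\alpha M_{\alpha\beta}\psi_\beta , \tag{1.1}
$$

where the Hermitian matrix $M$ has eigenvalues $0<m_1<\dots<m_N$. The model of Ref. [2] has $N=2$, diagonal entries $m_e,m_\mu$ and off-diagonal entry $\delta$. Positivity of $M$ then means $\delta^2<m_em_\mu$. As in that work, only free propagation is considered.

The use of positive covariant currents to define probabilities goes back to Gerlach, Gromes and Petzold [14], and has recently been developed for a scalar particle of a single mass [15]. For a single mass there are infinitely many such currents, which differ by form factors. Our main observation is that this freedom disappears when a current selects one superposition of different masses. We use light-front spinors [16], and the argument is related in spirit to the angular condition of current algebra at infinite momentum [17].

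Section 2 recalls the standard formula and the two familiar flavor densities. Section 3 describes the most general density. In Sec. 4 we prove the rigidity property and derive from it the no-go result, the uniqueness of the chiral prescription, the classification and the least flavor error. Section 5 contains the conclusions.

## 2. Standard Treatment

Write $M=UmU^\dagger$, with $m={\rm diag}(m_j)$ and $U$ unitary, and let $U_\alpha$ be row $\alpha$ of $U$. We assume that each row has at least two nonzero entries. At momentum ${\bf p}$, with $p=|{\bf p}|$, the mass amplitudes form a column $c$ and evolve with the phases $e^{-iE_jt}$, where $E_j=\sqrt{p^2+m_j^2}$. The standard probability of flavor $\alpha$ is

$$
c^\dagger P_\alpha c,\qquad P_\alpha=U_\alpha^\dagger U_\alpha . \tag{2.1}
$$

The initial condition $c=U_\alpha^\dagger$ gives

$$
{\cal P}_{\alpha\to\beta}(t)=\Big|\sum_jU_{\beta j}e^{-iE_jt}U^*_{\alpha j}\Big|^2 . \tag{2.2}
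$$

Two properties are implicit here: states of pure flavor exist, and the flavor probabilities add up to one.

To include spin we use the chiral basis $u=(\xi,\eta)$, with $\xi$ left-handed and $\eta$ right-handed. The spinors of helicity $h=\pm1$ are

$$
u_{jh}({\bf p})=\big(\sqrt{E_j-hp}\;\chi_h,\ \sqrt{E_j+hp}\;\chi_h\big), \tag{2.3}
$$

with the same unit spinor $\chi_h$ for every mass. We define the diagonal matrices

$$
D_\pm={\rm diag}\sqrt{\frac{E_j\pm p}{2E_j}},\qquad S=D_-D_+^{-1}={\rm diag}\,\frac{m_j}{E_j+p}. \tag{2.4}
$$

They satisfy $D_+^2+D_-^2=1$. For $p>0$, each of them has distinct diagonal entries.

For $h=-1$, the left-handed wave function $\langle0|\psi_{\alpha L}|c\rangle$ has amplitude $U_\alpha D_+c$. Squaring it replaces $P_\alpha$ by $D_+P_\alpha D_+$. For the normalized initial state $c\propto D_+^{-1}U_\alpha^\dagger$, flavor $\beta$ is then found with probability

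$$
\frac{{\cal P}_{\alpha\to\beta}(t)}{1+\sum_j|U_{\alpha j}|^2S_j^2}. \tag{2.5}
$$

Normalizing the left-handed wave function to one removes the denominator. For $N=2$ this is the result of Ref. [2]. The prescription keeps the first property and gives up the second.

The full Dirac density $\psi_\alpha^\dagger\psi_\alpha$ gives instead $D_+P_\alpha D_++D_-P_\alpha D_-$, which keeps the second property and gives up the first. Its interference terms are reduced by the factor $D_{+i}D_{+j}+D_{-i}D_{-j}$, which is the Bogoliubov coefficient $|U_{\bf k}|$ of Ref. [3].

## 3. Field Theoretical Discussion

We now leave the form of the current open. Let $u$ and $u'$ be positive energy spinors with masses $m_i,m_j$ and four-momenta $k,k'$. A *probability current* is a set of matrix elements $J^\mu(u,u')$, antilinear in $u$ and linear in $u'$, with three properties.

1. They are continuous in the momenta.
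2. They transform as a four-vector under proper orthochronous Lorentz transformations.
3. The density $\langle J^0(x)\rangle$ is non-negative in every wave packet.

The $x$ dependence is the usual factor $e^{i(k-k')\cdot x}$. We do not assume that $J^\mu$ is conserved, that it respects parity, or that it is built from local fields.

The space integral of the density is

$$
\sum_h\int d^3p\;c_h^\dagger({\bf p},t)\,Q^h(p)\,c_h({\bf p},t),\qquad
Q^h_{ij}(p)=\frac{J^0\big(u_{ih}({\bf p}),u_{jh}({\bf p})\big)}{2\sqrt{E_iE_j}} . \tag{3.1}
$$

Rotation invariance removes the terms that change helicity, and makes $Q^h$ independent of the direction of ${\bf p}$. A *flavor system* is a set of $N$ probability currents $J_\alpha$ whose total probability never exceeds one:

$$
\sum_\alpha Q^h_\alpha(p)\le1\qquad\text{for all }p\text{ and }h. \tag{3.2}
$$

The standard treatment corresponds to $Q_\alpha^-=P_\alpha$.

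The simplest probability currents are the pointlike chiral ones. For a constant row vector $K$ they are

$$
J_L^\mu[K]=K_i^*K_j\;\xi^\dagger\bar\sigma^\mu\xi',\qquad
J_R^\mu[K]=K_i^*K_j\;\eta^\dagger\sigma^\mu\eta', \tag{3.3}
$$

where $\sigma^\mu=(1,\vec\sigma)$ and $\bar\sigma^\mu=(1,-\vec\sigma)$. The prescription of Ref. [2] is $J_\alpha=J_L[U_\alpha]$.

When $k$ and $k'$ are not parallel, any covariant current can be written as

$$
J^\mu=f_L\,\xi^\dagger\bar\sigma^\mu\xi'+f_R\,\eta^\dagger\sigma^\mu\eta'
+(f_1k^\mu+f_2k'^\mu)\,\eta^\dagger\xi'+(f_3k^\mu+f_4k'^\mu)\,\xi^\dagger\eta' , \tag{3.4}
$$

with six form factors that depend only on $i$, $j$ and $k\cdot k'$. To verify this, take both momenta along the third axis and put $k^\pm=k^0\pm k^3$. Rotations about this axis allow two transverse amplitudes, which flip the spin, and four longitudinal amplitudes, which do not. The first two terms reproduce the transverse amplitudes, because the relevant $2\times2$ determinant is proportional to $k^+k'^--k^-k'^+\neq0$. The same determinant shows that $\eta^\dagger\xi'$ and $\xi^\dagger\eta'$ are independent functions of the common spin. Since $k$ and $k'$ span the longitudinal plane, the last two terms then reproduce the longitudinal amplitudes.

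A general momentum is conveniently labeled by $k^+>0$ and the complex number $z=(k^1+ik^2)/k^+$. With $x=k^+/k'^+$,

$$
2k\cdot k'=m_j^2x+\frac{m_i^2}{x}+k^+k'^+|z-z'|^2 . \tag{3.5}
$$

A basis of solutions of the Dirac equation with mass $m_j$ is

$$
\begin{aligned}
w_{j\downarrow}(k^+,z):&\quad \xi=\sqrt{k^+}\binom{-z^*}{1},\quad \eta=\frac{m_j}{\sqrt{k^+}}\binom01,\\
w_{j\uparrow}(k^+,z):&\quad \xi=\frac{m_j}{\sqrt{k^+}}\binom10,\quad \eta=\sqrt{k^+}\binom1z .
\end{aligned} \tag{3.6}
$$

By properties 2 and 3, $\langle J^\mu\rangle$ lies in the closed forward cone, so $J^+=J^0+J^3$ is non-negative. By continuity this remains true for finite sums of plane waves. The matrix elements of $J^+/(2\sqrt{k^+k'^+})$ therefore form a positive semidefinite kernel. They are thus the scalar products of vectors in an auxiliary Hilbert space. We call these vectors $\Phi_j(k^+,z)$ for $w_{j\downarrow}$ and $\Psi_j(k^+,z)$ for $w_{j\uparrow}$.

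Inserting Eq. (3.6) in Eq. (3.4), and using a prime for the argument $(k'^+,z')$, we obtain

$$
\langle\Phi_i,\Phi_j'\rangle=f_L+\tfrac12\big(m_if_1+m_if_2/x+m_jf_3\,x+m_jf_4\big), \tag{3.7a}
$$

$$
\langle\Psi_i,\Psi_j'\rangle=f_R+\tfrac12\big(m_jf_1\,x+m_jf_2+m_if_3+m_if_4/x\big), \tag{3.7b}
$$

$$
\langle\Phi_i,\Psi_j'\rangle=\tfrac12(f_3k^++f_4k'^+)(z'-z), \tag{3.7c}
$$

$$
\langle\Psi_i,\Phi_j'\rangle=\tfrac12(f_1k^++f_2k'^+)(z-z')^* . \tag{3.7d}
$$

For given $i,j$, the first two products depend only on $x$ and $k^+k'^+|z-z'|^2$. By continuity this holds for parallel momenta as well. In particular, the norms $\|\Phi_j\|$ and $\|\Psi_j\|$ are constants.

It remains to express $Q^-$ through these vectors. For ${\bf p}$ along the third axis, $u_{j-}=w_{j\downarrow}(E_j+p,0)$. Write $J^0=(J^++J^-)/2$. A rotation by $\pi$ about the second axis turns $J^-$ into $J^+$. It also turns $u_{j-}$ into $w_{j\uparrow}(E_j-p,0)$, up to a sign common to all $j$. Hence

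$$
Q^-(p)=D_+L(p)D_++D_-R(p)D_- , \tag{3.8}
$$

where

$$
\begin{aligned}
L_{ij}(p)&=\langle\Phi_i(E_i+p,0),\Phi_j(E_j+p,0)\rangle,\\
R_{ij}(p)&=\langle\Psi_i(E_i-p,0),\Psi_j(E_j-p,0)\rangle .
\end{aligned} \tag{3.9}
$$

Both matrices are positive semidefinite and have constant diagonals. As $p\to\infty$ we have $D_+\to1$, $D_-\to0$ and $(E_i+p)/(E_j+p)\to1$. The high energy limit therefore exists, and for any $k^+$ it is

$$
Q^-_{ij}(\infty)=\langle\Phi_i(k^+,0),\Phi_j(k^+,0)\rangle . \tag{3.10}
$$

We call a current *mixed* if $Q^-(p)$ has at least two nonzero diagonal entries. By Eq. (3.8), this condition is the same at every finite $p$.

## 4. Rigidity, Pure Flavor States, and Flavor Errors

### Rigidity

Consider two masses, labeled 1 and 2 for convenience. Suppose that

$$
\Phi_2(q_2,0)=\lambda\,\Phi_1(q_1,0)\neq0,\qquad \frac{q_1}{m_1}\neq\frac{q_2}{m_2}. \tag{4.1}
$$

The second condition says that the two states have different velocities. We show that $\Phi_1$ and $\Phi_2$ are then constant vectors.

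By the remark after Eqs. (3.7), the norm of $\Phi_2(yq_2,z)-\lambda\Phi_1(yq_1,z)$ does not depend on $y>0$ or on $z$. It therefore vanishes identically. Define

$$
g(x,\kappa)=\langle\Phi_1(yq_1,z),\Phi_1(y'q_1,z')\rangle,\qquad x=y/y',\quad\kappa=yy'|z-z'|^2 . \tag{4.2}
$$

This function is bounded by $\|\Phi_1\|^2$. It can be computed from Eq. (3.7a) with mass $m_1$, or, after division by $|\lambda|^2$, with mass $m_2$. For $\kappa>0$ we thus have two representations,

$$
g=A_n(\omega_n)+xB_n(\omega_n)+x^{-1}C_n(\omega_n),\qquad
\omega_n=r+\frac{q_n^2}{m_n^2}\,\kappa,\qquad n=1,2, \tag{4.3}
$$

where $r=x+x^{-1}$. By Eq. (4.1), $\omega_1$ and $\omega_2$ are independent linear coordinates on the quadrant $r>2$, $\kappa>0$.

For $x>1$, separate the parts of $g$ that are odd and even under $x\to1/x$:

$$
\frac{g(x,\kappa)-g(1/x,\kappa)}{x-x^{-1}}=(B_n-C_n)(\omega_n), \tag{4.4a}
$$

$$
g(x,\kappa)+g(1/x,\kappa)=2A_n(\omega_n)+r\,(B_n+C_n)(\omega_n). \tag{4.4b}
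$$

The left side of Eq. (4.4a) is a function of $\omega_1$ alone, and also of $\omega_2$ alone. It is therefore constant on the quadrant. Since $g$ is bounded, the limit $x\to\infty$ shows that the constant is zero.

The left side of Eq. (4.4b) is affine in $\omega_2$ at fixed $\omega_1$, and affine in $\omega_1$ at fixed $\omega_2$. On any coordinate rectangle it is then a linear combination of $1$, $\omega_1$, $\omega_2$ and $\omega_1\omega_2$. Overlapping rectangles give the same polynomial, so one polynomial represents it on the whole quadrant. A polynomial bounded on a quadrant is constant.

Hence $g$ is constant, and by continuity it equals $\|\Phi_1\|^2$. It follows that $\|\Phi_1-\Phi_1'\|^2=0$, so that $\Phi_1$ and $\Phi_2$ are constant. No smoothness of the form factors was needed. Equation (3.7b) has the same structure, so the conclusion also holds with $\Psi$ in place of $\Phi$.

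Now let $Q^-(\infty)=K^\dagger K$, where the row $K$ has at least two nonzero entries. Equation (3.10) gives $\Phi_j(k^+,0)=K_j\Phi_0$ for a unit vector $\Phi_0$. The ratios $k^+/m_j$ are distinct, so the argument above applies to any two masses with $K_j\neq0$. If $K_j=0$, the constant norm $\|\Phi_j\|$ vanishes. Thus

$$
\Phi_j(k^+,z)=K_j\Phi_0\qquad\text{for all }j,\ k^+,\ z. \tag{4.5}
$$

Setting $z=z'$ in Eq. (3.7c), with $k^+$ chosen so that the momenta are not parallel, shows that $\Phi_0$ is orthogonal to every $\Psi_j'$.

For the covariant difference $J-J_L[K]$, the expressions (3.7a), (3.7c) and (3.7d) therefore vanish. At fixed $k\cdot k'>m_im_j$, Eq. (3.5) allows $x$ to range over an interval with $z\neq z'$. Equations (3.7c) and (3.7d) then give $f_1=f_2=f_3=f_4=0$ for the difference, and Eq. (3.7a) gives $f_L=0$. Only $f_R$ survives:

$$
J^\mu=J_L^\mu[K]+F_{ij}(k\cdot k')\,\eta^\dagger\sigma^\mu\eta',\qquad
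F_{ij}(k\cdot k')=\langle\Psi_i,\Psi_j'\rangle . \tag{4.6}
$$

This extends to parallel momenta by continuity. It also holds, with $K=0$, if all the $\Phi_j$ vanish.

Next let $J$ be mixed, and let $Q^-(p)$ have rank one at some $0<p<\infty$. The two positive terms of Eq. (3.8) must each be a multiple of $Q^-(p)$. Each of $L$ and $R$ is therefore zero, or has rank one and at least two nonzero diagonal entries. The ratios $(E_j+p)/m_j=1/S_j$ are distinct, and so are the ratios $(E_j-p)/m_j=S_j$. The argument now applies to both sets of vectors. It gives Eq. (4.5) together with $\Psi_j=K_j'\Psi_0$, where $K$ or $K'$ may vanish. We have proved the following.

**Result 1.** *If $Q^-(\infty)=K^\dagger K$ and $K$ has at least two nonzero entries, the current has the form (4.6). If a mixed current has $Q^-(p)$ of rank one at a single momentum $0<p<\infty$, then*

$$
J=J_L[K]+J_R[K'] \tag{4.7}
$$

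*with constant rows $K$ and $K'$.*

Mixing is essential here. For a single mass, let $\cosh\rho=k\cdot k'/m^2$. The spherical function $\rho/\sinh\rho$ of the Lorentz group is a positive semidefinite kernel. Multiplying a chiral current by it gives a different probability current with the same $Q^h(p)$.

For later use, Eqs. (2.3) and (4.6) give

$$
Q^\mp(p)=D_\pm K^\dagger K D_\pm+D_\mp G(p)D_\mp,\qquad
G_{ij}(p)=F_{ij}(E_iE_j-p^2). \tag{4.8}
$$

The matrix $G(p)$ is positive semidefinite. In the case (4.7) it equals $K'^\dagger K'$.

### Pure flavor states

Take a mixed current of a flavor system, with $Q^-(p)$ of rank one at some $0<p<\infty$. It has the form (4.7). The limit $p\to\infty$ of Eq. (3.2), for the two helicities, gives $\|K\|\le1$ and $\|K'\|\le1$. For any unit vector $c$,

$$
c^\dagger Q^-(p)c=|KD_+c|^2+|K'D_-c|^2\le\|D_+c\|^2+\|D_-c\|^2=1 . \tag{4.9}
$$

Suppose that equality holds. Then $c$ spans the range of $Q^-(p)$, and $K^\dagger$ is a nonzero multiple of $D_+c$. That range contains $D_+K^\dagger$, so $D_+^2c$ is proportional to $c$. Since $D_+$ has distinct entries, $c$ contains only one mass, which contradicts mixing. The inequality is therefore strict.

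We say that a flavor system *has pure flavor states* at $p$ if, for each $\alpha$, there is a column $c^\alpha$ with

$$
Q^-_\alpha(p)c^\alpha\neq0,\qquad Q^-_\beta(p)c^\alpha=0\quad(\beta\neq\alpha). \tag{4.10}
$$

This is the initial condition imposed in Ref. [2]. Applying $Q_\alpha^-$ to a linear relation among these $N$ columns shows that they are independent. Each $Q_\alpha^-(p)$ annihilates $N-1$ of them, and so has rank one. The strict form of Eq. (4.9) then gives our second result.

**Result 2.** *No flavor system satisfies $Q_\alpha^-(p)=P_\alpha$, even for one flavor at one momentum $0<p<\infty$. If a system of mixed currents has pure flavor states at such a momentum, each of these states has total flavor probability strictly less than one.*

Suppose now that a system of mixed currents has pure flavor states at two different momenta. For each flavor, the rows $KD_+$ and $K'D_-$ are linearly dependent at both momenta. If $K$ and $K'$ were both nonzero, there would be two masses for which

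$$
\frac{K_i'S_i}{K_i}=\frac{K_j'S_j}{K_j}\neq0 \tag{4.11}
$$

at both momenta. This is impossible, because

$$
\frac{d}{dp}\ln\frac{S_i}{S_j}=\frac1{E_j}-\frac1{E_i}
$$

never vanishes. Each flavor current is therefore purely left-handed or purely right-handed.

Only the left-handed currents contribute to $Q^-(\infty)$. If $\sum_\alpha Q^-_\alpha(\infty)=1$, all $N$ currents must be left-handed, and their rows must form a unitary matrix.

**Result 3.** *Let a flavor system of mixed currents have pure flavor states at two different finite nonzero momenta, and let $\sum_\alpha Q_\alpha^-(\infty)=1$. Then $J_\alpha=J_L[U_\alpha]$ for a unitary matrix $U$.*

The prescription of Ref. [2] is thus forced, at every momentum transfer. Neither the chirality projection nor the unitarity of the mixing matrix was assumed. Equation (2.5), including its denominator, follows at all momenta and all times.

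### Agreement at high energy

We now drop the requirement of pure states at finite momentum. We ask only that the standard treatment be recovered in the ultrarelativistic limit:

$$
Q_\alpha^-(\infty)=P_\alpha . \tag{4.12}
$$

By Result 1 and Eq. (4.8),

$$
J_\alpha^\mu=J_L^\mu[U_\alpha]+F^\alpha_{ij}(k\cdot k')\,\eta^\dagger\sigma^\mu\eta', \tag{4.13}
$$

$$
Q_\alpha^-(p)=D_+P_\alpha D_++D_-G_\alpha(p)D_- . \tag{4.14}
$$

For either helicity, Eq. (3.2) is equivalent to $\sum_\alpha G_\alpha(p)\le1$. Conversely, any continuous positive semidefinite kernels $F^\alpha$ obeying this inequality define a flavor system, since a product of positive semidefinite kernels is positive semidefinite.

Three natural conditions restrict $F^\alpha$ further.

First, suppose that positive helicity neutrinos carry no flavor at high energy, so that $Q_\alpha^+(\infty)=0$. By Eq. (4.8), the constant diagonal of $G_\alpha$ vanishes. All the vectors $\Psi^\alpha_j$ then vanish, and $F^\alpha=0$.

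Second, suppose that $Q_\alpha^+(\infty)=P_\alpha$. Then $P_\alpha$ is the matrix of scalar products of the vectors $\Psi^\alpha_j(k^+,0)$. The rigidity argument makes these vectors constant, and $F^\alpha=P_\alpha$.

Third, suppose that $\sum_\alpha J_\alpha$ is conserved. Subtracting the conserved Dirac current $\delta_{ij}\bar u\gamma^\mu u'$ and using the Dirac equation, we find

$$
\Big(\sum_\alpha F^\alpha_{ij}-\delta_{ij}\Big)\big(m_i\,\xi^\dagger\eta'-m_j\,\eta^\dagger\xi'\big)=0 . \tag{4.15}
$$

For the spinors $w_{i\downarrow}$ and $w_{j\uparrow}$, the second factor is $m_i\sqrt{k^+k'^+}\,(z'-z)$. Hence $\sum_\alpha F^\alpha_{ij}=\delta_{ij}$. This implies $\sum_\alpha\|\Psi_j^\alpha-\Psi_j^{\alpha\,\prime}\|^2=0$, so every $F^\alpha$ is constant.

**Result 4.** *The flavor systems that obey Eq. (4.12) are exactly those of Eq. (4.13), with continuous positive semidefinite kernels $F^\alpha$ and $\sum_\alpha G_\alpha(p)\le1$. Moreover:*

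- *If $Q^+_\alpha(\infty)=0$, then $J_\alpha$ is the left-handed current $J_L[U_\alpha]$.*
- *If $Q^+_\alpha(\infty)=P_\alpha$, then $J_\alpha$ is the Dirac current $\bar\psi_\alpha\gamma^\mu\psi_\alpha$.*
- *The total current is conserved if and only if the $F^\alpha$ are constant matrices with sum one.*

The first case also covers Majorana neutrinos. Their one-particle space is the same, and their positive helicity states act as antineutrinos at high energy.

### The least flavor error

In Eq. (4.14), the only remaining freedom is how the right-handed component is shared among the flavors. To see how much this can achieve, define

$$
\epsilon_\alpha(p)=\min_{\|c\|=1}\;c^\dagger\big[1-Q_\alpha^-(p)\big]c . \tag{4.16}
$$

This is the probability of failing to find flavor $\alpha$ in the state best suited to it. In the standard treatment it is zero. From Eq. (4.14),

$$
1-Q_\alpha^-=D_+(1-P_\alpha)D_++D_-(1-G_\alpha)D_- . \tag{4.17}
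$$

Put

$$
s=\frac{m_N}{E_N+p},\qquad e_\alpha=U_\alpha S(1-G_\alpha)SU_\alpha^\dagger\le s^2 . \tag{4.18}
$$

The trial state $c\propto D_+^{-1}U_\alpha^\dagger$ gives $\epsilon_\alpha\le e_\alpha$.

For a lower bound, scale an arbitrary $c$ so that $y=D_+c$ has unit norm. Then $\|c\|^2\le1+s^2$. Write $y=aU_\alpha^\dagger+y_\perp$ with $U_\alpha y_\perp=0$, and let

$$
\nu=c^\dagger(1-Q_\alpha^-)c=\|y_\perp\|^2+\|(1-G_\alpha)^{1/2}Sy\|^2 .
$$

The triangle and Schwarz inequalities give

$$
|a|\sqrt{e_\alpha}\le\|(1-G_\alpha)^{1/2}Sy\|+s\|y_\perp\|\le\sqrt{(1+s^2)\,\nu}.
$$

Since $|a|^2\ge1-\nu$, we get $\nu\ge e_\alpha/(1+s^2+e_\alpha)$. Therefore

$$
\frac{e_\alpha}{(1+s^2)(1+2s^2)}\le\epsilon_\alpha\le e_\alpha . \tag{4.19}
$$

It remains to minimize $\sum_\alpha e_\alpha$. For a positive diagonal matrix $X$, define

$$
{\cal E}[X]=\min_{G_\alpha\ge0,\ \sum G_\alpha\le1}\ \sum_\alpha U_\alpha X(1-G_\alpha)XU_\alpha^\dagger . \tag{4.20}
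$$

This is Helstrom's minimum-error problem [18] for the vectors $XU_\alpha^\dagger$. The minimum can be taken with $\sum_\alpha G_\alpha=1$. By Result 4, it is then realized by a flavor system with conserved total current.

The minimum obeys

$$
\tfrac12\Delta[X]\le{\cal E}[X]\le\Delta[X],\qquad
\Delta[X]=\sum_{\alpha\neq\beta}\big|(UXU^\dagger)_{\alpha\beta}\big|^2 . \tag{4.21}
$$

This is a case of the bound of Barnum and Knill [19], and it has a short direct proof. The choice $G_\alpha=P_\alpha$ gives the upper bound. For the lower bound, apply $2\,{\rm tr}AB\le{\rm tr}A^2+{\rm tr}B^2$ to $A=X^{1/2}G_\alpha X^{1/2}$ and $B=X^{1/2}P_\alpha X^{1/2}$. Since ${\rm tr}(G_\alpha XG_\alpha X)\le{\rm tr}(G_\alpha X^2)$, summing over $\alpha$ gives

$$
2\sum_\alpha U_\alpha XG_\alpha XU_\alpha^\dagger\le{\rm tr}X^2+\sum_\alpha(U_\alpha XU_\alpha^\dagger)^2=2\,{\rm tr}X^2-\Delta[X].
$$

This is the lower bound in Eq. (4.21).

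Finally, ${\cal E}$ is continuous and homogeneous of degree two, and $2pS\to m$ as $p\to\infty$. Combining these facts with Eq. (4.19), we arrive at the last result.

**Result 5.** *At every $p>0$, the infimum over all flavor systems obeying Eq. (4.12) satisfies*

$$
0<\frac{{\cal E}[S]}{(1+s^2)(1+2s^2)}\le\inf\sum_\alpha\epsilon_\alpha(p)\le{\cal E}[S]. \tag{4.22}
$$

*Its sharp high energy behavior is*

$$
\lim_{p\to\infty}4p^2\inf\sum_\alpha\epsilon_\alpha(p)={\cal E}[m]\ \ge\ \tfrac12\sum_{\alpha\neq\beta}|M_{\alpha\beta}|^2 . \tag{4.23}
$$

The strict inequality in Eq. (4.22) holds because $S$ has distinct entries and each flavor involves at least two masses, so that $USU^\dagger$ is not diagonal.

For two flavors the coefficient is explicit. Put $y_\alpha=mU_\alpha^\dagger$ and $G_\mu=1-G_e$. The best $G_e$ projects on the positive eigenvector of $y_ey_e^\dagger-y_\mu y_\mu^\dagger$. This gives

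$$
2{\cal E}[m]=T-\sqrt{T^2-4|y_e^\dagger y_\mu|^2},\qquad T=m_1^2+m_2^2 .
$$

In the parameters of Ref. [2], $T=m_e^2+m_\mu^2+2\delta^2$ and $y_e^\dagger y_\mu=(M^2)_{e\mu}=\delta(m_e+m_\mu)$. Hence

$$
\inf(\epsilon_e+\epsilon_\mu)=\frac{T-\sqrt{T^2-4\delta^2(m_e+m_\mu)^2}}{8p^2}+O(p^{-4}). \tag{4.24}
$$

The Dirac currents give $\delta^2/2p^2$ at this order. They are optimal only at maximal mixing, $m_e=m_\mu$. By Eq. (4.21), for any $N$ they are within a factor of two of the optimum at leading order.

## 5. Conclusions

We have determined all covariant, non-negative flavor currents that agree with the standard treatment at high energy. Their left-handed part is necessarily pointlike, and only the assignment of flavor to the right-handed component is free. The standard probabilities are never exact at finite nonzero momentum. If pure flavor states are required, the left-handed wave functions of Ref. [2] are the unique choice, under the conditions of Result 3, and the loss of probability in Eq. (2.5) cannot be avoided. If the total probability is kept equal to one, flavors are misidentified with a total probability bounded below by Eq. (4.22). Corrections of order $m^2/p^2$, found earlier for particular currents, therefore cannot be removed by any other current in this class.

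These corrections are far below the sensitivity of oscillation experiments. For $m_N=0.05$ eV and $p=1$ MeV, one has $s^2\simeq6\times10^{-16}$. The exact statements also hold for slow neutrinos, where $s$ is not small.

Our results concern probability densities on the one-particle space of the mass eigenstates. They do not describe a particular source or detector, nor the states of the flavor Fock space of Ref. [3]. They also depend on both covariance and positivity. A density built from Newton–Wigner wave functions [20] gives Eq. (2.1) exactly, but it is not the time component of a four-vector. A local current of an interacting theory may have other form factors, since its expectation value need not be a non-negative density.

## References

[1] S. M. Bilenky and B. Pontecorvo, Phys. Rep. **41**, 225 (1978).

[2] E. Sassaroli, *Flavor Oscillations in Field Theory*, hep-ph/9609476.

[3] M. Blasone and G. Vitiello, Ann. Phys. **244**, 283 (1995), hep-ph/9501263.

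[4] M. Blasone, P. Pires Pachêco and H. W. C. Tseung, *Neutrino oscillations from relativistic flavor currents*, hep-ph/0212402.

[5] A. E. Bernardini and S. De Leo, *Flavor and chiral oscillations with Dirac wave packets*, hep-ph/0504239.

[6] C. C. Nishi, *First quantized approaches to neutrino oscillations and second quantization*, hep-ph/0506109.

[7] A. Yu. Smirnov, *Chiral interactions, chiral states and "chiral neutrino oscillations"*, arXiv:2505.06116.

[8] M. Blasone, P. Jizba and L. Smaldone, *Quantum field theory of massive chiral fields*, arXiv:2605.29646.

[9] C. Giunti, *Fock States of Flavor Neutrinos are Unphysical*, hep-ph/0312256.

[10] C.-Y. Lee, *Interactions and oscillations of coherent flavor eigenstates in beta decay*, arXiv:1709.06306.

[11] M. Beuthe, Phys. Rep. **375**, 105 (2003).

[12] M. Zrałek, *From kaons to neutrinos: quantum mechanics of particle oscillations*, hep-ph/9810543.

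[13] C. Anastopoulos and N. Savvidou, *The quantum measurement approach to particle oscillations*, arXiv:1005.4307.

[14] B. Gerlach, D. Gromes and J. Petzold, Z. Phys. **204**, 1 (1967).

[15] C. De Rosa and V. Moretti, arXiv:2402.13894; D. P. L. Castrigiano, C. De Rosa and V. Moretti, arXiv:2501.12699.

[16] G. P. Lepage and S. J. Brodsky, Phys. Rev. D **22**, 2157 (1980).

[17] R. Dashen and M. Gell-Mann, Phys. Rev. Lett. **17**, 340 (1966).

[18] C. W. Helstrom, *Quantum Detection and Estimation Theory* (Academic Press, New York, 1976).

[19] H. Barnum and E. Knill, J. Math. Phys. **43**, 2097 (2002).

[20] T. D. Newton and E. P. Wigner, Rev. Mod. Phys. **21**, 400 (1949).
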